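\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\jj}{\mathbf{j}}

\begin{document}
\title{Graphs with three eigenvalues are almost biregular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Caen asked whether a connected graph with three distinct eigenvalues has at most three distinct valencies.
We do not settle this question, but we prove an asymptotic form of it, with two in place of three.
In a large $n$-vertex graph of this kind, all but $O(\varepsilon^{-2})$ vertices have valency within $\varepsilon n$ of one of two numbers.
Moreover, all but $O(\theta_0)$ vertices have exactly the same valency, where $\theta_0$ is the largest eigenvalue, and the number of distinct valencies is $O(n^{3/8})$.
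\end{abstract}

\maketitle

\section{Introduction}

A connected regular graph with three distinct eigenvalues is strongly regular.
The study of the nonregular ones goes back to Bridges and Mena~\cite{BM}, Muzychuk and Klin~\cite{MK}, and Van Dam~\cite{Dam}.
A graph is \textbf{biregular} if it has exactly two valencies, and every known infinite family of nonregular examples is biregular; see \cite{CGGK,GY1,GY2} for the theory and for recent constructions.
Three valencies occur in finitely many known examples \cite{BM,CDS,Dam}, and no example with four is known.

De Caen~\cite[Problem 9]{Dam05} asked whether three is the maximum.
Cheng, Gavrilyuk, Greaves, and Koolen~\cite[Problem X]{CGGK} asked whether there is any bound on the number of valencies.
The answer to De Caen's question is yes for cones~\cite{Dam} and for graphs with a disconnected complement~\cite{CGGK}.
It is also yes if the smallest eigenvalue is at least $-2$ \cite{Dam} or the second largest is at most $1$ \cite{CGK}.
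With four eigenvalues there is no bound, as Van Dam, Koolen, and Xia~\cite{DKX} showed.
For a general $n$-vertex graph with three eigenvalues, the integrality conditions in \cite{CGGK,Dam} leave room for about $\sqrt n$ valencies, and we know of no earlier theorem describing how they are distributed.

Both questions remain open after this paper.
What we prove is that every graph with three eigenvalues is close to being biregular, so that a counterexample is confined to small deviations or to few vertices.
In the next three theorems, $\Gamma$ is a connected $n$-vertex graph with distinct eigenvalues $\theta_0>\theta_1>\theta_2$, and $C$ is an absolute constant.

\begin{theorem}\label{thm:two}
There are real numbers $k_1$ and $k_2$ such that, for every $\varepsilon\geqslant Cn^{-1/8}$, at most $C\varepsilon^{-2}$ vertices of $\Gamma$ have a valency that differs from both $k_1$ and $k_2$ by at least $\varepsilon n$.
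\end{theorem}

\begin{theorem}\label{thm:one}
All but at most $C\theta_0$ vertices of $\Gamma$ have the same valency.
In particular, a graph with three eigenvalues and $o(n^2)$ edges has $n-o(n)$ vertices of the same valency.
\end{theorem}

\begin{theorem}\label{thm:count}
The graph $\Gamma$ has at most $Cn^{3/8}$ distinct valencies.
\end{theorem}

Van Dam's graphs from affine designs~\cite{Dam} have $q^3+q^2+q$ vertices of valency $q^3+2q^2$, a further $q^3$ vertices of valency $q^2+q+1$, and $\theta_0=q^3+q^2+q$.
They show that two numbers are needed in Theorem~\ref{thm:two}, and that Theorem~\ref{thm:one} is sharp up to the value of $C$.

In Section~\ref{sec:prelim} we collect preliminaries.
In Section~\ref{sec:array} we attach to every nonregular non-bipartite graph with three eigenvalues a real valency-array with two classes, extending part of \cite[Theorem 4.3]{CGGK}, and we measure how far the graph is from it.
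Sections~\ref{sec:sparse} and~\ref{sec:dense} treat sparse and dense graphs respectively.
We prove the three theorems in Section~\ref{sec:valencies} and end with open problems in Section~\ref{sec:open}.

\section{Preliminaries on three eigenvalues}\label{sec:prelim}

As in \cite{CGGK}, let $\mathcal G(\theta_0,\theta_1,\theta_2)$ be the set of connected nonregular graphs with distinct eigenvalues $\theta_0>\theta_1>\theta_2$.
Its bipartite members are complete bipartite \cite[Corollary 2.3]{CGGK}.
Our three theorems are trivial for these graphs and for regular graphs.
From now on, therefore, $\Gamma$ is an $n$-vertex non-bipartite graph in $\mathcal G(\theta_0,\theta_1,\theta_2)$ with adjacency matrix $A$.
We set
\[
r=\theta_1,\qquad s=-\theta_2,\qquad \Delta=r+s.
\]
We write $\jj$ for the all-ones vector and $|\cdot|$ for the Euclidean norm.

There is a positive $\theta_0$-eigenvector $\alpha$ with
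\begin{equation}\label{eqn:basic}
A^2=(r-s)A+rsI+\alpha\alpha^\top .
\end{equation}
Hence the valency of $x$, and the number of common neighbours of distinct vertices $x$ and $y$, are
\[
d_x=\alpha_x^2+rs\qquad\text{and}\qquad \nu_{x,y}=(r-s)A_{x,y}+\alpha_x\alpha_y .
\]
Put $M=|\alpha|^2=(\theta_0-r)(\theta_0+s)$.
The numbers $\theta_0$, $r-s$, $rs$, and $\alpha_x\alpha_y$ are integers \cite[Remark 2.4]{CGGK}.
Let $\kappa$ be the greatest common divisor of the integers $\alpha_x^2$.

\begin{lemma}\label{lem:facts}
The following hold.
\begin{enumerate}[(i)]
\item $r\geqslant1$, $s\geqslant2$, and $\theta_0\geqslant rs+2\geqslant 2r+s$. In particular, $\theta_0^2/2\leqslant M\leqslant2\theta_0^2$.
\item Every $\alpha_x$ is an integer multiple of $\sqrt\kappa$.
\item $\Delta<3n^{3/4}$.
\item The matrices $A+sI-\alpha\alpha^\top/(\theta_0-r)$ and $rI-A+\alpha\alpha^\top/(\theta_0+s)$ are positive semidefinite.
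\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \cite[Theorem 1.1]{CGK}, the only non-bipartite graphs in question with $r\leqslant1$ are the Petersen cone and the Van Dam--Fano graph, and both have $r=1$.
If $r$ is an integer then so is $s$, and $s\geqslant\sqrt2$ by interlacing.
Otherwise $s=r+1$ by \cite[Proposition 3]{Dam}.
The integer $\theta_0$ exceeds the smallest valency, which is at least $rs+1$.
Finally, $rs+2-2r-s=(r-1)(s-2)\geqslant0$.

(ii) The product of any two of the integers $\alpha_x^2/\kappa$ is a square, so they have a common squarefree part.
It equals $1$, since their greatest common divisor is $1$.

(iii) Bell and Rowlinson~\cite{BR} proved that, if $n>4$ and an eigenvalue other than $0$ and $-1$ has multiplicity $n-t$, then $n\leqslant t(t+1)/2$.
Here $n>\theta_0\geqslant4$.
So if $m$ is the multiplicity of either $\theta_1$ or $\theta_2$, then applying the bound to the other one gives $n\leqslant(m+1)(m+2)/2\leqslant3m^2$.
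Since $m\theta_i^2\leqslant\operatorname{tr}A^2\leqslant n^2$, both $r$ and $s$ are at most $3^{1/4}n^{3/4}$.

(iv) Each matrix annihilates $\alpha$ and has eigenvalues $0$ and $\Delta$ on $\alpha^\perp$.
\end{proof}

\section{A valency-array for every graph}\label{sec:array}

\subsection{Two nodes and two weights}

By \eqref{eqn:basic}, the span of $\jj$, $\alpha$, and $(\alpha_x^2)_x$ is invariant under $A$.
This fact lies behind Van Dam's theorem~\cite{Dam} that the valency partition is equitable when there are at most three valencies.
We combine it with the classical two-point Gauss quadrature \cite[Section 3.4]{Sz} for the entries of $\alpha$.

Set $c=\jj^\top\alpha/M$ and $g=\jj-c\alpha$.
Then $g$ is orthogonal to $\alpha$, and $g\ne0$ because $\Gamma$ is nonregular.
Define
\[
\tau=\frac{g^\top Ag}{|g|^2}\in[-s,r],\qquad T=\theta_0-\tau,\qquad \pi=rs-\tau,\qquad p(t)=t^2-cTt+\pi .
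\]
From Lemma~\ref{lem:facts}(i) we obtain
\begin{equation}\label{eqn:T}
\theta_0/2\leqslant \theta_0-r\leqslant T\leqslant2\theta_0,\qquad M\leqslant2T^2,\qquad \pi\geqslant r(s-1),\qquad \Delta\leqslant3\pi .
\end{equation}

\begin{theorem}\label{thm:array}
The polynomial $p$ has roots $\beta_1>\beta_2>0$.
Put $D=\beta_1-\beta_2$.
There are positive real numbers $w_1$ and $w_2$ such that, with $K=w_1w_2/M$, the following hold.
\begin{enumerate}[(i)]
\item $\sum_xF(\alpha_x)=w_1F(\beta_1)+w_2F(\beta_2)$ for every polynomial $F$ of degree at most $3$.
\item $w_1\beta_1D=M(1-c\beta_2)$ and $w_2\beta_2D=M(c\beta_1-1)$. In particular, $\beta_2<1/c<\beta_1$.
\item $|g|^2=KD^2$.
\item $\sum_xp(\alpha_x)^2=(r-\tau)(s+\tau)KD^2\leqslant\Delta^2KD^2/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $x$-entry of $A\jj$ is $\alpha_x^2+rs$, so the $x$-entry of $(A-\tau I)g$ is $p(\alpha_x)$.
This vector is orthogonal to $\alpha$ and to $g$, and hence to $\jj$.
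Thus
\begin{equation}\label{eqn:orth}
\sum_xp(\alpha_x)=\sum_x\alpha_xp(\alpha_x)=0 .
\end{equation}
As $\alpha$ is not constant, the first equation shows that $p$ takes a negative value.
Its roots are therefore real and distinct, and they are positive because $cT>0$ and $\pi>0$.

Divide $F$ by $p$.
By \eqref{eqn:orth}, the sum $\sum_xF(\alpha_x)$ depends only on the remainder, that is, only on $F(\beta_1)$ and $F(\beta_2)$.
This gives (i) for some real $w_1$ and $w_2$.
Taking $F(t)=(t-\beta_2)^2$ and $F(t)=(t-\beta_1)^2$ shows that they are positive.
Taking $F(t)=t(t-\beta_2)$ and $F(t)=t(\beta_1-t)$ gives (ii).
For (iii), use (i) to write
\[
M|g|^2=nM-(\jj^\top\alpha)^2=w_1w_2D^2 .
\]
Finally, $A^2g=(r-s)Ag+rsg$ by \eqref{eqn:basic}.
Hence
\[
|(A-\tau I)g|^2=\bigl((r-s)\tau+rs-\tau^2\bigr)|g|^2=(r-\tau)(s+\tau)|g|^2,
\]
which gives (iv).
\end{proof}

Put $k_i=\beta_i^2+rs$.
We call $(w_1,w_2;k_1,k_2)$ the \textbf{approximate valency-array} of $\Gamma$.
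By (i) we have $w_1+w_2=n$.
Also, $\beta_1$ is the mean of the $\alpha_x$ with weights $(\alpha_x-\beta_2)^2$, so $\beta_1\leqslant\sqrt n$.

\begin{remark}
By (iv) and \eqref{eqn:orth}, the graph $\Gamma$ is biregular if and only if $\tau\in\{\theta_1,\theta_2\}$; compare Rowlinson's treatment~\cite{Row} in terms of main eigenvalues.
In that case the array above is the actual valency-array, and $\beta_1\beta_2=rs-\tau$ is the formula in \cite[Theorem 4.3(iii)]{CGGK}.
\end{remark}

The \textbf{deviation} of a vertex $x$ is $\delta_x=\min\{|\alpha_x-\beta_1|,|\alpha_x-\beta_2|\}$.
The distance from $\alpha_x$ to the farther root is at least $\max\{\delta_x,D/2\}$.
Hence
\begin{equation}\label{eqn:plow}
|p(\alpha_x)|\geqslant\delta_xD/2\qquad\text{and}\qquad|p(\alpha_x)|\geqslant\delta_x(\delta_x+D)/3 .
\end{equation}

\begin{corollary}\label{cor:rms}
We have $\sum_x\delta_x^2\leqslant K\Delta^2$ and
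\[
\frac1n\sum_x\min_i\,(d_x-k_i)^2\leqslant\frac94(\theta_1-\theta_2)^2 .
\]
\end{corollary}

\begin{proof}
The first inequality follows from \eqref{eqn:plow} and Theorem~\ref{thm:array}(iv).
For the second, put $\sigma=\beta_1+\beta_2$.
Let $\beta_i$ be a root nearest to $\alpha_x$, and let $\beta_j$ be the other root.
The ratio $(\alpha_x+\beta_i)/|\alpha_x-\beta_j|$ is largest when $\alpha_x=\sigma/2$, so it is at most $3\sigma/D$.
Thus $|d_x-k_i|\leqslant3\sigma|p(\alpha_x)|/D$, and the sum is at most $9\sigma^2K\Delta^2/4$.
By the Cauchy--Schwarz inequality,
\[
\sigma^2w_1w_2\leqslant(w_2+w_1)(w_1\beta_1^2+w_2\beta_2^2)=nM,
\]
that is, $\sigma^2K\leqslant n$.
\end{proof}

\subsection{Bounding the weights}

We now show that $K$ is bounded by an absolute constant.
Since $cT=\beta_1+\beta_2$, we have $c\beta_1=(\beta_1^2+\pi)/T$.
Theorem~\ref{thm:array}(ii) then gives
\begin{equation}\label{eqn:K}
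T<\beta_1^2+\pi<2\beta_1^2\qquad\text{and}\qquad K=\frac{w_1(\beta_1^2/T-1)+\pi w_1/T}{\beta_2D}.
\end{equation}

\begin{lemma}\label{lem:ratio}
Suppose $\beta_1\geqslant10\beta_2$. Then
\[
w_1\Bigl(\frac{\beta_1^2}{T}-1\Bigr)\leqslant3.8(s-1)\qquad\text{and}\qquad K\leqslant\frac{10}{9}\Bigl(\frac{3.8}{r}+\frac{w_1}{T}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $y_x=(\alpha_x-\beta_2)^2$.
Since $y$ is nonnegative, $y^\top Ay\leqslant(\jj^\top y)^2-|y|^2$.
By Lemma~\ref{lem:facts}(iv) and $T\geqslant\theta_0-r$, it follows that
\begin{equation}\label{eqn:test}
(\alpha^\top y)^2/T\leqslant(\jj^\top y)^2+(s-1)|y|^2 .
\end{equation}
Theorem~\ref{thm:array}(i) gives $\jj^\top y=w_1D^2$ and $\alpha^\top y=w_1\beta_1D^2$.
We also have $y_x=p(\alpha_x)+D(\alpha_x-\beta_2)$.
Using \eqref{eqn:orth}, Theorem~\ref{thm:array}(iv), and $w_2\beta_2^2\leqslant M$, we obtain
\[
|y|^2=w_1D^4+\sum_xp(\alpha_x)^2\leqslant w_1D^4\Bigl(1+\frac{\Delta^2}{4\beta_2^2D^2}\Bigr).
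\]
Now $\beta_2D\geqslant0.9\pi$ and $\Delta\leqslant3\pi$, so the last factor is less than $3.8$.
Dividing \eqref{eqn:test} by $w_1D^4$ gives the first inequality.
The second follows from \eqref{eqn:K} and $\pi\geqslant r(s-1)$.
\end{proof}

\begin{proposition}\label{pro:K}
We have $K<7$, and hence $\sum_x\delta_x^2<7(\theta_1-\theta_2)^2$.
\end{proposition}

\begin{proof}
First suppose $\beta_1\geqslant10\beta_2$.
Then $T<1.1\beta_1^2$ by \eqref{eqn:K}, so $w_1\leqslant M/\beta_1^2\leqslant2.2T$.
Lemma~\ref{lem:ratio} gives $K\leqslant60/9$.

Now suppose $\beta_1<10\beta_2$.
By Theorem~\ref{thm:array}(ii), $w_1\beta_1+w_2\beta_2=cM$, and so $4w_1w_2\pi\leqslant c^2M^2$.
Therefore
\[
K\leqslant\frac{M}{T^2}\cdot\frac{(\beta_1+\beta_2)^2}{4\beta_1\beta_2}\leqslant2\cdot\frac{121}{40}<7 .\qedhere
\]
\end{proof}

\section{Sparse graphs}\label{sec:sparse}

Fix $L=160^2$.
We call $\Gamma$ \textbf{sparse} if $n\geqslant L\theta_0$, and \textbf{dense} otherwise.
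For sparse graphs we replace $\Delta^2$ by $\theta_0$ in Proposition~\ref{pro:K}.
The last step of the proof adapts the Krein condition for strongly regular graphs \cite[Section 2.3]{BCN} to a set of vertices on which $\alpha$ is small.

\begin{proposition}\label{pro:sparse}
If $\Gamma$ is sparse, then $w_1\leqslant8\theta_0$ and $\sum_x\delta_x^2\leqslant550\,\theta_0$.
\end{proposition}

\begin{proof}
Put $\eta=\theta_0/n\leqslant1/L$.
By \eqref{eqn:T} and \eqref{eqn:K}, we have $\beta_1^2>\theta_0/4$.
Hence $w_1\leqslant M/\beta_1^2\leqslant8\theta_0$, and so $w_2\geqslant n/2$.

\medskip\noindent\textbf{Claim 1.} $K\leqslant5/r$ and $w_1\leqslant20\eta\theta_0$.

Since $M/w_2\leqslant4\eta\theta_0$, we have $\beta_2^2\leqslant4\eta\theta_0$ and $w_1\leqslant4\eta\theta_0K$.
In particular $\beta_1\geqslant10\beta_2$.
Lemma~\ref{lem:ratio} now gives $K\leqslant4.3/r+9\eta K$, and the claim follows.

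\medskip
By Corollary~\ref{cor:rms} and Claim 1,
\[
\sum_x\delta_x^2\leqslant5\Delta^2/r\leqslant10r+10s^2/r .
\]
It therefore suffices to prove that $s^2/r\leqslant54\theta_0$.
This is clear if $s\leqslant2r$, so assume $s>2r$.

\medskip\noindent\textbf{Claim 2.} $s\leqslant\theta_0/80$.

For adjacent vertices $x$ and $y$, the inequality $\nu_{x,y}\geqslant0$ gives $\alpha_x\alpha_y\geqslant s-r>s/2$.
Summing over the neighbours $y$ of $x$ gives $\theta_0\alpha_x^2\geqslant d_xs/2\geqslant s^2/2$.
Summing this over $x$ gives $ns^2\leqslant2\theta_0M\leqslant4\theta_0^3$.
Hence $s\leqslant2\sqrt\eta\,\theta_0\leqslant\theta_0/80$.

\medskip
Put $\gamma=\alpha/\sqrt{\theta_0+s}$ and $S=\{x:\gamma_x^2\leqslant1/10\}$.
Let $e_S$ be the number of ordered pairs of adjacent vertices in $S$.

\medskip\noindent\textbf{Claim 3.} $e_S\geqslant n\theta_0/20$.

By Lemma~\ref{lem:ratio} and Claims 1 and 2,
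\[
w_1\beta_1^2\leqslant T(w_1+4s)\leqslant2\theta_0^2\,(20\eta+1/20)<\theta_0^2/4\leqslant M/2 .
\]
Thus $w_2\beta_2^2\geqslant\theta_0^2/4$, and $\jj^\top\alpha\geqslant w_2\beta_2\geqslant\theta_0\sqrt{n/8}$.
Outside $S$ we have $\alpha_x>\sqrt{\theta_0/10}$, so
\[
\sum_{x\notin S}\alpha_x\leqslant\frac{M}{\sqrt{\theta_0/10}}\leqslant2\sqrt{10\eta}\;\theta_0\sqrt n\leqslant0.04\,\theta_0\sqrt n .
\]
It follows that $\sum_{x\in S}\alpha_x\geqslant\theta_0\sqrt n/4$.
Evaluating the first matrix of Lemma~\ref{lem:facts}(iv) on the characteristic vector of $S$ gives $e_S\geqslant n\theta_0/16-sn\geqslant n\theta_0/20$.

\medskip
The matrix $G=rI-A+\gamma\gamma^\top$ is positive semidefinite.
By the Schur product theorem, so is its entrywise cube.
For adjacent $x,y\in S$, put $t=\gamma_x\gamma_y\leqslant1/10$; then $G_{x,y}^3=(t-1)^3\leqslant t^3-0.7$.
Therefore
\[
0\leqslant\sum_{x,y\in S}G_{x,y}^3\leqslant n(r+0.1)^3+\Bigl(\sum_{x\in S}\gamma_x^3\Bigr)^2-0.7\,e_S .
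\]
The middle term is at most $n|\gamma|^2/100\leqslant n\theta_0/100$.
With Claim 3, this gives $\theta_0\leqslant40(1.1r)^3<54r^3$.
Since $rs<\theta_0$, we obtain $s<54r^2$, and hence $s^2/r<54rs<54\theta_0$.
\end{proof}

\section{Dense graphs}\label{sec:dense}

For a dense graph, $\Delta^2$ can be much larger than $n$.
In this case we restrict $Ag$ to the vertices of large deviation and estimate its norm there.

\begin{proposition}\label{pro:dense}
Suppose $\Gamma$ is dense, and let $\ell>0$ satisfy $\ell^2\geqslant1008L\Delta$.
Then at most $504\,rs/\ell^2$ vertices $x$ have $\delta_x\geqslant\ell$.
\end{proposition}

\begin{proof}
Let $S$ be the set of these vertices and put $m=|S|$.
Let $H=A-\theta_0\alpha\alpha^\top/M$ and $f=Ag=Hg$.
By \eqref{eqn:basic},
\[
H^2=(r-s)H+rs\,(I-\alpha\alpha^\top/M).
\]
Since $0<\theta_0\alpha_x\alpha_y/M\leqslant2n/\theta_0\leqslant2L$, every entry of $H$ has absolute value at most $2L$.
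Hence $|Hy|^2\leqslant(rs+2L\Delta m)|y|^2$ for every vector $y$ supported on $S$.
Take $y$ to agree with $f$ on $S$.
Then $|y|^2=(Hy)^\top g\leqslant|Hy||g|$.
Theorem~\ref{thm:array}(iii) and Proposition~\ref{pro:K} now give
\begin{equation}\label{eqn:local}
\sum_{x\in S}f_x^2\leqslant7D^2(rs+2L\Delta m).
\end{equation}

Next we bound $|f_x|$ from below, using $f_x=p(\alpha_x)+\tau g_x$.
Since $1/c$ lies between the roots of $p$, we have $|g_x|\leqslant c(\delta_x+D)$.
Moreover, $c^2\leqslant n/M\leqslant2L/\theta_0$ and $|\tau|\leqslant\Delta\leqslant\theta_0$.
It follows that $c|\tau|\leqslant\sqrt{2L\Delta}\leqslant\ell/6$.
By \eqref{eqn:plow}, each $x\in S$ satisfies
\[
|f_x|\geqslant(\delta_x+D)(\delta_x/3-\ell/6)\geqslant D\ell/6 .
\]
Substituting this into \eqref{eqn:local} gives
\[
m\ell^2\leqslant252\,rs+504L\Delta m\leqslant252\,rs+m\ell^2/2 .\qedhere
\]
\end{proof}

Since $rs<\theta_0$, Propositions~\ref{pro:sparse} and~\ref{pro:dense} combine as follows.

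\begin{corollary}\label{cor:tail}
If $\ell>0$ and $\ell^2\geqslant1008L\Delta$, then at most $550\,\theta_0/\ell^2$ vertices of $\Gamma$ have deviation at least $\ell$.
\end{corollary}

\section{Valencies of graphs with three eigenvalues}\label{sec:valencies}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $k_1$ and $k_2$ from the approximate valency-array.
As $\alpha_x$ and $\beta_i$ are at most $\sqrt n$, we have $\min_i|d_x-k_i|\leqslant2\sqrt n\,\delta_x$.
So each vertex to be counted has deviation at least $\ell=\varepsilon\sqrt n/2$.
If $\varepsilon\geqslant Ln^{-1/8}$, then $\ell^2\geqslant1008L\Delta$ by Lemma~\ref{lem:facts}(iii).
By Corollary~\ref{cor:tail}, there are at most $2200\,\varepsilon^{-2}$ such vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $\Gamma$ is dense, then $n<L\theta_0$ and there is nothing to prove.
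Suppose $\Gamma$ is sparse.
Since $\sum_x(\alpha_x-\beta_2)^2=w_1D^2$, at most $4w_1\leqslant32\theta_0$ vertices have $\alpha_x\geqslant\beta_2+D/2$.
By Proposition~\ref{pro:sparse}, at most $2200\,\theta_0$ vertices have $\delta_x\geqslant1/2$.
Every other vertex satisfies $|\alpha_x-\beta_2|<1/2$, and by Lemma~\ref{lem:facts}(ii) these vertices all have the same valency.
The last statement follows from $\theta_0^2\leqslant\operatorname{tr}A^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\ell=\max\{\theta_0^{1/3},\sqrt{1008L\Delta}\}$.
By Lemma~\ref{lem:facts}(ii), the vertices of deviation less than $\ell$ have at most $4\ell+2$ valencies between them.
By Corollary~\ref{cor:tail}, at most $550\ell$ vertices remain.
The number of valencies is thus $O(\theta_0^{1/3}+\Delta^{1/2})$, which is $O(n^{3/8})$ by Lemma~\ref{lem:facts}(iii).
\end{proof}

\subsection{The largest valency classes}

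Proposition~\ref{pro:K} also gives bounds in terms of $\theta_1-\theta_2$ alone.

\begin{theorem}\label{thm:cover}
For every positive integer $j$, there are at most $2j$ valencies that together account for all but at most $28(\theta_1-\theta_2)^2/(\kappa j^2)$ vertices of $\Gamma$.
\end{theorem}

\begin{proof}
An open interval of length $j\sqrt\kappa$ contains at most $j$ multiples of $\sqrt\kappa$.
So the vertices with $\delta_x<j\sqrt\kappa/2$ have at most $2j$ valencies.
Proposition~\ref{pro:K} bounds the number of other vertices.
\end{proof}

Taking $j=1$ answers De Caen's question for graphs that have no small valency class.

\begin{corollary}
If each valency of $\Gamma$ occurs more than $28(\theta_1-\theta_2)^2/\kappa$ times, then $\Gamma$ is biregular.
\end{corollary}

\begin{remark}
Suppose $-\theta_1/\theta_2$ lies between two positive constants, as it does when $\theta_1+\theta_2\in\{0,-1,-2\}$.
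Then $\Delta^2=O(rs)=O(n)$.
By Theorem~\ref{thm:cover}, $O(\varepsilon^{-1/2})$ valencies account for all but $\varepsilon n$ vertices.
The proof of Theorem~\ref{thm:count} also shows that there are only $O(n^{1/3})$ valencies in all.
\end{remark}

\section{Open Problems}\label{sec:open}

De Caen's question is still open.
The results above suggest the following intermediate problems.

\begin{enumerate}[(I)]
\item Is the number of valencies of a connected graph with three eigenvalues at most $n^{o(1)}$?

\item Do two valencies always account for all but $o(n)$ vertices?
By Theorems~\ref{thm:one} and~\ref{thm:cover}, this holds whenever $\theta_0=o(n)$ or $(\theta_1-\theta_2)^2=o(\kappa n)$.

\item Is there an absolute bound on the number of vertices whose valency differs from both $k_1$ and $k_2$ by more than $\theta_1-\theta_2$ times a suitable constant?
(See Corollary~\ref{cor:rms}.)

\item Do analogues of Theorems~\ref{thm:two} and~\ref{thm:count} hold for connected bipartite graphs with four eigenvalues, where no example with five valencies is recorded in \cite{DKX}?
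\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BR} F.~K. Bell and P.~Rowlinson, On the multiplicities of graph eigenvalues, \emph{Bull. London Math. Soc.} 35 (2003), 401--408.

\bibitem{BM} W.~G. Bridges and R.~A. Mena, Multiplicative cones -- a family of three eigenvalue graphs, \emph{Aequationes Math.} 22 (1981), 208--214.

\bibitem{BCN} A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{CDS} D.~de Caen, E.~R. van Dam, and E.~Spence, A nonregular analogue of conference graphs, \emph{J. Combin. Theory Ser. A} 88 (1999), 194--204.

\bibitem{CGGK} X.-M. Cheng, A.~L. Gavrilyuk, G.~R.~W. Greaves, and J.~H. Koolen, Biregular graphs with three eigenvalues, \emph{European J. Combin.} 56 (2016), 57--80.

\bibitem{CGK} X.-M. Cheng, G.~R.~W. Greaves, and J.~H. Koolen, Graphs with three eigenvalues and second largest eigenvalue at most 1, \emph{J. Combin. Theory Ser. B} 129 (2018), 55--78.

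\bibitem{Dam} E.~R. van Dam, Nonregular graphs with three eigenvalues, \emph{J. Combin. Theory Ser. B} 73 (1998), 101--118.

\bibitem{Dam05} E.~R. van Dam, The combinatorics of Dom de Caen, \emph{Des. Codes Cryptogr.} 34 (2005), 137--148.

\bibitem{DKX} E.~R. van Dam, J.~H. Koolen, and Z.-J. Xia, Graphs with many valencies and few eigenvalues, \emph{Electron. J. Linear Algebra} 28 (2015), 12--24.

\bibitem{GY1} G.~Greaves and J.~Yip, The coherent rank of a graph with three eigenvalues, arXiv:2406.17395.

\bibitem{GY2} G.~Greaves and J.~Yip, Graphs with three eigenvalues from group divisible designs, arXiv:2610.21724.

\bibitem{MK} M.~Muzychuk and M.~Klin, On graphs with three eigenvalues, \emph{Discrete Math.} 189 (1998), 191--207.

\bibitem{Row} P.~Rowlinson, On graphs with just three distinct eigenvalues, \emph{Linear Algebra Appl.} 507 (2016), 462--473.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, fourth edition, American Mathematical Society, 1975.

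\end{thebibliography}
\end{document}
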